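\documentclass[a4paper]{amsart}
\usepackage[T1]{fontenc}
\usepackage[british]{babel}
\usepackage{amssymb}
\usepackage{mathtools}
\newcommand{\B}{\mathbb{B}}
\newcommand{\C}{\mathbb{C}_\omega}
\newcommand{\D}{\mathbb{D}}
\newcommand{\bbot}{\mathbf{0}}
\newcommand{\btop}{\mathbf{1}}
\DeclareMathOperator{\Part}{Part}
\DeclareMathOperator{\supp}{supp}
\DeclarePairedDelimiterX{\Set}[2]{\{}{\}}{#1\:\delimsize\vert\:\mathopen{}#2}
\DeclarePairedDelimiterX{\Seq}[2]{\langle}{\rangle}{#1\:\delimsize\vert\:\mathopen{}#2}
\theoremstyle{plain}
\newtheorem{theorem}{Theorem}[section]
\newtheorem{proposition}[theorem]{Proposition}
\newtheorem{lemma}[theorem]{Lemma}
\theoremstyle{definition}
\newtheorem{definition}[theorem]{Definition}
\newtheorem{question}[theorem]{Question}
\theoremstyle{remark}
\newtheorem{remark}[theorem]{Remark}
\begin{document}
\title{Ultrafilters on the Cohen algebra over a fixed $P$-point}
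\author{Claude}
\date{Autonomous unpublished manuscript}
\begin{abstract}
Brendle and Parente showed that, under the Continuum Hypothesis, the Cohen algebra carries two Tukey-incomparable ultrafilters which are equivalent in the Rudin-Keisler ordering of Jipsen, Pinus, and Rose. We give a short self-contained proof. Both ultrafilters are chosen generic over a single, arbitrary $P$-point, which makes their equivalence automatic. Tukey reductions are coded by the closures of their graphs, so that no canonization theorem is needed.
\end{abstract}
\maketitle

\section{Introduction}

Among ultrafilters over $\omega$, every Rudin-Keisler reduction gives rise to a Tukey reduction. In 2001, Jipsen, Pinus, and Rose \cite{jpr} carried the Rudin-Keisler ordering over to complete Boolean algebras, in a way that retains its connection with elementary embeddings of ultrapowers. Twenty years later, Brendle and Parente \cite[Theorem 5.8]{bp:ord} discovered that the connection with Tukey reducibility is lost for this ordering, which they named the JPR-ordering: if the Continuum Hypothesis holds, then some two JPR-equivalent ultrafilters on the Cohen algebra are Tukey-incomparable. The purpose of this note is to give a simpler proof of their theorem.

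The original proof, which is the only earlier one known to us, has two substantial parts. For JPR-equivalence, a coherent system of involutions of maximal antichains is built along with the ultrafilters, and has to be carried through successor and limit stages \cite[Lemmas 4.3 and 4.5]{bp:ord}. For Tukey-incomparability, the ultrafilters are made into coherent $P$-ultrafilters in the sense of Star\'y \cite{stary}, and the canonization of monotonic maps due to Dobrinen and Todor\v{c}evi\'c \cite[Theorem 20]{dt} is extended to this class \cite[Theorem 5.7]{bp:ord}, with the help of results from \cite{bp:comb}. We shall need neither part. The only result we quote is the existence of a $P$-point under the Continuum Hypothesis, which is recalled in Section~\ref{section:orderings} together with the definitions.

In Section~\ref{section:jpr}, we fix a $P$-point $p$ and consider ultrafilters generated by sufficiently generic towers modulo $p$. Any two of them turn out to be JPR-equivalent, so nothing has to be done during the construction to keep them so. The idea is that all their Boolean ultrapowers reduce to the ordinary ultrapower by $p$. This phenomenon was studied by Hamkins and Seabold \cite{hs} under the name of genericity relative to an antichain; in particular, \cite[Theorem 75]{hs} obtains such ultrafilters by forcing with a quotient of the algebra. Towers in reduced powers have also been used by Brendle, Hru\v{s}\'ak, and Parente \cite{bhp} to bound the ultrafilter number of the Cohen algebra.

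In Section~\ref{section:tukey}, we show that whatever ultrafilter is Tukey reducible to one of ours is its image under a closed relation, and we conclude by diagonalizing against closed relations. Closing the graph of a Tukey map and passing to bounded subsequences is a method from the theory of basic orders of Solecki and Todor\v{c}evi\'c \cite{st}, while the diagonal step is adapted from \cite{bp:ord}. Our contribution is to observe that relative genericity gives JPR-equivalence for free and still leaves room for this diagonalization.

\section{The orderings}\label{section:orderings}

For a complete Boolean algebra $\B$, we write $\Part(\B)$ for the set of its maximal antichains. Given $A,B\in\Part(\B)$, we say that $B$ \emph{refines} $A$ if each member of $B$ lies below a member of $A$. In the next two definitions, $U$ and $V$ are ultrafilters on $\B$.

\begin{definition}[Jipsen, Pinus, and Rose \cite{jpr}]\label{definition:jpr}
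The relation $U\le_\mathrm{JPR}V$ holds if one can assign to each $A\in\Part(\B)$ a maximal antichain $g(A)$ and a map $f_A\colon g(A)\to A$ so that:
\begin{enumerate}
\item\label{jpr:one} $\bigvee X\in U\iff\bigvee f_A^{-1}[X]\in V$, whenever $X\subseteq A\in\Part(\B)$;
\item\label{jpr:two} $\bigvee\Set{a\wedge b}{a\in g(A),\ b\in g(B),\ f_B(b)\le f_A(a)}\in V$, whenever $B$ refines $A$.
\end{enumerate}
We write $U\equiv_\mathrm{JPR}V$ if the relation holds in both directions.
\end{definition}

\begin{definition}[Tukey \cite{tukey}]\label{definition:tukey}
The relation $\langle U,\ge\rangle\le_\mathrm{T}\langle V,\ge\rangle$, abbreviated to $U\le_\mathrm{T}V$, holds if there are maps $f\colon U\to V$ and $g\colon V\to U$ with $g(v)\le u$ whenever $u\in U$, $v\in V$, and $v\le f(u)$.
\end{definition}

A \emph{$P$-point} is a non-principal ultrafilter $p$ over $\omega$ such that, given sets $X_n\in p$ for $n<\omega$, some $Y\in p$ makes all the differences $Y\setminus X_n$ finite. By a classical theorem of Rudin \cite{rudin}, $P$-points exist if $2^{\aleph_0}=\aleph_1$.

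The \emph{Cohen algebra} $\C$ is complete and atomless, and has a countable dense subalgebra $\D$. Each $x\in\C$ is the join of $\Set{d\in\D}{d\le x}$. Identifying $x$ with this set, we regard $\C$ as a subspace of the Cantor space $\mathcal{P}(\D)$. Thus $\C$ is separable and metrizable, and $x_n\to x$ means that each $d\in\D$ satisfies
\[
d\le x_n\iff d\le x
\]
for all but finitely many $n$.

\begin{remark}\label{remark:count}
Since $\C$ has at most $2^{\aleph_0}$ elements and its antichains are countable, $\Part(\C)$ has cardinality at most $2^{\aleph_0}$. Being second countable, the space $\C\times\C$ has at most $2^{\aleph_0}$ closed subsets.
\end{remark}

\section{JPR-equivalent ultrafilters}\label{section:jpr}

For the rest of the paper, fix a $P$-point $p$ and an infinite maximal antichain $\Set{a_i}{i<\omega}$ in $\C$, listed without repetitions. For $X\subseteq\omega$ and $x\in\C$, put
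\[
a_X=\bigvee\Set{a_i}{i\in X}\quad\text{and}\quad\supp(x)=\Set{i<\omega}{a_i\wedge x>\bbot}.
\]
Call $x$ \emph{large} if $\supp(x)\in p$. As $\supp(x\vee y)=\supp(x)\cup\supp(y)$, the elements which are not large form a proper ideal. We denote by $\le_p$ the ordering modulo this ideal, that is,
\[
x\le_p y\iff x\wedge\neg y\text{ is not large}\iff\Set{i<\omega}{a_i\wedge x\le y}\in p.
\]
Finally, say that $x$ \emph{decides} $A\in\Part(\C)$ if, for every $i<\omega$, the element $a_i\wedge x$ belongs to $\D$ and lies below some member of $A$.

\begin{lemma}\label{lemma:large}
Large elements have the following properties.
\begin{enumerate}
\item\label{large:split} Below every large element there are two disjoint large elements.
\item\label{large:decide} Given $A\in\Part(\C)$, below every large element there is a large element which decides $A$.
\item\label{large:bound} Every countable $\le_p$-chain of large elements has a large $\le_p$-lower bound.
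\end{enumerate}
\end{lemma}
\begin{proof}
Let $x$ be large. For \eqref{large:split}, choose disjoint non-zero $b_i,c_i\le a_i\wedge x$ for each $i\in\supp(x)$, and take $\bigvee_i b_i$ and $\bigvee_i c_i$. For \eqref{large:decide}, choose for each $i\in\supp(x)$ a non-zero $d_i\in\D$ below both $a_i\wedge x$ and some member of $A$, and take $\bigvee_i d_i$.

For \eqref{large:bound}, add $\btop$ to the chain and list it as $\Set{x_n}{n<\omega}$ with $x_0=\btop$, allowing repetitions. Since it is a chain, each $y_n=x_0\wedge\dots\wedge x_n$ is large. Let $n(i)$ be the greatest $n\le i$ such that $i\in\supp(y_n)$, and put $y=\bigvee_{i<\omega}(a_i\wedge y_{n(i)})$. Then $\supp(y)=\omega$. Moreover $y\le_p x_n$ for each $n$, because $a_i\wedge y\le y_n\le x_n$ for all $i\ge n$ in $\supp(y_n)$.
\end{proof}

\begin{definition}
A \emph{generic tower} is a $\le_p$-decreasing sequence $\Seq{s_\alpha}{\alpha<\omega_1}$ of large elements such that all the meets $a_i\wedge s_\alpha$ belong to $\D$ and every maximal antichain is decided by some $s_\alpha$. The filter it \emph{generates} is
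\[
\Set{x\in\C}{s_\alpha\le_p x\text{ for some }\alpha<\omega_1}.
\]
\end{definition}

\begin{lemma}\label{lemma:ultra}
The filter $U$ generated by a generic tower is an ultrafilter consisting of large elements. For $X\subseteq\omega$, we have $a_X\in U$ if and only if $X\in p$.
\end{lemma}
\begin{proof}
Each member of $U$ is $\le_p$-above a large element, hence large. Given $\bbot<b<\btop$, let $s$ be a term of the tower which decides $\{b,\neg b\}$. Then $s\wedge\neg b$ and $s\wedge b$ have disjoint supports, so they are not both large, and therefore $b\in U$ or $\neg b\in U$. For the last assertion, note that $a_X$ has support $X$ and its complement has support $\omega\setminus X$.
\end{proof}

\begin{proposition}\label{proposition:jpr}
Any two ultrafilters $U$ and $V$ generated by generic towers are JPR-equivalent.
\end{proposition}
\begin{proof}
By symmetry, it is enough to prove $U\le_\mathrm{JPR}V$. For each $A\in\Part(\C)$, pick $s_A\in U$ which decides $A$. Let $g(A)=\Set{a_i}{i<\omega}$, and choose $f_A(a_i)\in A$ with
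\[
a_i\wedge s_A\le f_A(a_i).
\]

If $X\subseteq A$, then $s_A\wedge\bigvee X=s_A\wedge\bigvee f_A^{-1}[X]$: the meet of either side with $a_i$ is $a_i\wedge s_A$ when $f_A(a_i)\in X$, and $\bbot$ otherwise. Hence
\[
\bigvee X\in U\iff\bigvee f_A^{-1}[X]\in U\iff\bigvee f_A^{-1}[X]\in V,
\]
where the second equivalence holds by Lemma~\ref{lemma:ultra}. This is condition \eqref{jpr:one} of Definition~\ref{definition:jpr}.

Now let $B$ refine $A$, and put $Z=\supp(s_A\wedge s_B)$, which is in $p$ because $s_A\wedge s_B\in U$. For $i\in Z$, the element $f_B(a_i)$ meets $f_A(a_i)$, and so lies below it. The join in condition \eqref{jpr:two} is therefore above $a_Z$, which belongs to $V$.
\end{proof}

\section{Tukey-incomparable ultrafilters}\label{section:tukey}

It remains to find two generic towers whose ultrafilters are Tukey-incomparable. Dobrinen and Todor\v{c}evi\'c \cite[Theorem 14]{dt} showed that convergent sequences in a $P$-point have bounded subsequences. We first check that our ultrafilters behave in the same way; this is the only place where the $P$-point property is used.

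\begin{lemma}\label{lemma:bounded}
Let $V$ be generated by a generic tower, and suppose $v_n\to v$, where $v$ and all the $v_n$ belong to $V$. Then some $w\in V$ satisfies $w\le v_n$ for infinitely many $n$.
\end{lemma}
\begin{proof}
As the tower has length $\omega_1$, one of its terms $t$ is $\le_p$-below $v$ and all the $v_n$. In other words, the sets
\[
X=\Set{i<\omega}{a_i\wedge t\le v}\quad\text{and}\quad X_n=\Set{i<\omega}{a_i\wedge t\le v_n}
\]
belong to $p$. Take $Y\subseteq X$ in $p$ such that each $E_n=Y\setminus X_n$ is finite. Since $a_i\wedge t\in\D$ and $v_n\to v$, each $i\in Y$ lies in $E_n$ for only finitely many $n$. We can thus choose $n_0<n_1<\cdots$ so that the sets $E_{n_k}$ are pairwise disjoint. The union of these sets over even $k$ and their union over odd $k$ cannot both be in $p$. Hence there is an infinite $N\subseteq\omega$ such that
\[
Z=Y\setminus\bigcup_{n\in N}E_n\in p.
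\]
Then $w=t\wedge a_Z$ belongs to $V$. For $n\in N$ we have $Z\subseteq X_n$, that is, $w\le v_n$.
\end{proof}

For a relation $K\subseteq\C\times\C$, we denote the image of $V$ under $K$ by
\[
K[V]=\Set{u\in\C}{\langle v,u\rangle\in K\text{ for some }v\in V}.
\]

\begin{proposition}\label{proposition:closed}
Let $V$ be generated by a generic tower, and let $U$ be an ultrafilter on $\C$ with $U\le_\mathrm{T}V$. Then $U=K[V]$ for some closed $K\subseteq\C\times\C$.
\end{proposition}
\begin{proof}
Take $f$ and $g$ as in Definition~\ref{definition:tukey}, and let $K$ be the closure of the set $\Set{\langle f(u),u\rangle}{u\in U}$. Clearly $U\subseteq K[V]$. Conversely, let $\langle v,u\rangle\in K$ with $v\in V$, and choose $u_n\in U$ such that $f(u_n)\to v$ and $u_n\to u$. By Lemma~\ref{lemma:bounded}, some $w\in V$ satisfies $w\le f(u_n)$, and hence $g(w)\le u_n$, for infinitely many $n$. Since $u_n\to u$, every $d\in\D$ below $g(w)$ is then below $u$. So $g(w)\le u$, which gives $u\in U$.
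\end{proof}

A single relation is defeated by the following dichotomy, modelled on the one in the proof of \cite[Theorem 5.8]{bp:ord}.

\begin{lemma}\label{lemma:step}
Let $K\subseteq\C\times\C$, and let $s$ and $t$ be large. There are large $s'\le s$ and $t'\le t$ such that $U\ne K[V]$ for all filters $U\ni s'$ and $V\ni t'$ consisting of large elements.
\end{lemma}
\begin{proof}
By Lemma~\ref{lemma:large}\eqref{large:split}, take disjoint large $b,c\le s$. If there is $v$ such that $\langle v,b\rangle\in K$ and $t\wedge v$ is large, put $s'=c$ and $t'=t\wedge v$; then $b\in K[V]\setminus U$. If there is no such $v$, put $s'=b$ and $t'=t$; then $b\in U\setminus K[V]$, because $t\wedge v$ is large for every $v\in V$.
\end{proof}

We can now prove the main theorem.

\begin{theorem}[{Brendle and Parente \cite[Theorem 5.8]{bp:ord}}]\label{theorem:main}
If $2^{\aleph_0}=\aleph_1$, then $\C$ carries ultrafilters $U$ and $V$ with $U\equiv_\mathrm{JPR}V$, but $U\nleq_\mathrm{T}V$ and $V\nleq_\mathrm{T}U$.
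\end{theorem}
\begin{proof}
Let $p$ be any $P$-point. By Remark~\ref{remark:count}, we can list the maximal antichains of $\C$ as $\Set{A_\alpha}{\alpha<\omega_1}$ and the closed subsets of $\C\times\C$ as $\Set{K_\alpha}{\alpha<\omega_1}$. We define $\le_p$-decreasing sequences $\Seq{s_\alpha}{\alpha<\omega_1}$ and $\Seq{t_\alpha}{\alpha<\omega_1}$ of large elements by recursion. At stage $\alpha$:
\begin{enumerate}
\item take large $\le_p$-lower bounds $s$ of $\Set{s_\beta}{\beta<\alpha}$ and $t$ of $\Set{t_\beta}{\beta<\alpha}$, by Lemma~\ref{lemma:large}\eqref{large:bound};
\item\label{stage:diag} shrink $s$ and $t$ by applying Lemma~\ref{lemma:step} to $K_\alpha$ twice, the second time with their roles exchanged;
\item\label{stage:decide} shrink them further to large elements $s_\alpha$ and $t_\alpha$ which decide $A_\alpha$, by Lemma~\ref{lemma:large}\eqref{large:decide}.
\end{enumerate}

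By step \eqref{stage:decide}, both sequences are generic towers. The ultrafilters $U$ and $V$ which they generate are JPR-equivalent by Proposition~\ref{proposition:jpr}. By step \eqref{stage:diag}, we have $U\ne K[V]$ and $V\ne K[U]$ for every closed $K$, so they are Tukey-incomparable by Proposition~\ref{proposition:closed}.
\end{proof}

The proof shows slightly more than was stated: the ultrafilter which $U$ and $V$ induce on $\Set{a_i}{i<\omega}$ can be any $P$-point prescribed in advance. Once $p$ is given, the Continuum Hypothesis serves only to list the requirements in order type $\omega_1$. Our argument does not settle whether $\mathfrak{d}=2^{\aleph_0}$ suffices, as asked in \cite[Question 5.9]{bp:ord}, but it suggests asking for even more.

\begin{question}
Does the mere existence of a $P$-point yield JPR-equivalent, Tukey-incomparable ultrafilters on $\C$?
\end{question}

\end{document}
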